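\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Minimal mean-field models for the bifurcations of two coupled populations of excitable units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many deterministic delay equations are needed to reproduce the Hopf curves of two
identical, infinitely large populations of FitzHugh-Nagumo units with delayed interactions and weak
noise of intensity $D$. We first prove that an exact characteristic equation governs the stability of
the stationary state and the onset of collective oscillations. For almost all values of the intrinsic
parameters, the least number of equations that locates the Hopf curves with error $O(D^k)$ is then shown
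to be $d_k+d_{\lceil k/2\rceil}$, where $d_k=k(k+3)/2$. This gives $4,7,14,19,29,\dots$ The cumulant
closure of order $k$ has the same accuracy with $2d_k$ equations. It is therefore not minimal for
$k\ge2$, and every minimal model must treat the two identical populations differently. The known
four-equation model has an error of exact order $D$, which we compute. An explicit system of seven
equations reduces the error to $O(D^2)$, and no system of six can do so.
\end{abstract}

\maketitle

An assembly of excitable units can develop a macroscopic rhythm although none of its members oscillates
alone. Noise and transmission delays both contribute to this, and together they make the microscopic
equations hard to analyze. The usual remedy is to replace each assembly by a few deterministic equations
and to read off the onset of the collective mode from their Hopf bifurcations. One would then like to
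know how far the predicted thresholds lie from the true ones, and whether fewer equations could do as
well.

For FitzHugh-Nagumo units, the Gaussian mean-field (MF) closure has five variables per population
\cite{TP,ZSSN}. Buri\'c \emph{et al.} reduced them to two by an adiabatic elimination of the second
moments \cite{BRTV}. Franovi\'c, Todorovi\'c, Vasovi\'c and Buri\'c coupled two such models and found
numerically that the resulting four delay equations follow the bifurcations of two interacting
populations \cite{FTVB}. They later examined numerically where the approximation breaks down
\cite{FTVB2}. These works give no error estimates. In chemical kinetics, formal expansions show that each
further order of a cumulant closure gains one power of the small parameter \cite{Grima}. A comparison of
several truncation schemes for MF diffusions has also favored cumulants \cite{ZPLA}.

On the rigorous side, the infinite FitzHugh-Nagumo network without delays is known to have a stable
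stationary state at weak connectivity \cite{MQT}, and to oscillate in a regime where interaction and
noise dominate the local dynamics \cite{LP}. Cormier showed that the zeros of an analytic function decide
the stability of McKean-Vlasov diffusions \cite{Cormier}. His theorem concerns nondegenerate noise and
Lipschitz drift without delays, and its small-noise version assumes an estimate that is uniform in the
noise. Hopf bifurcations have been established for a MF model of spiking neurons \cite{CTV}. We know of
no earlier lower bound on the size of a model that reproduces a bifurcation diagram to a given order in
the noise.

Here we answer both questions for the system of Ref.~\cite{FTVB} at weak noise. The least number of
equations giving the Hopf curves with error $O(D^k)$ is
\begin{equation}
n_k=d_k+d_{\lceil k/2\rceil},\qquad d_k=k(k+3)/2 .\label{nk}
\end{equation}
The lower bound covers models of any form in which the delays enter through the couplings. The reason
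for Eq.~\eqref{nk} is that the linear response of a population contains $j+1$ modes of weight $D^{j-1}$
for every $j\ge1$, while the thresholds depend only on the sum and the product of the two responses. The
weaker modes can thus be removed from one population and doubled in the other.

The paper has four sections. Section~\ref{model} introduces the exact system and the reduced models.
Section~\ref{exact} contains the local bifurcation analysis of the exact system.
Section~\ref{compare} establishes the accuracy of the closures and proves Eq.~\eqref{nk}. The scope of
the results is discussed in Sec.~\ref{summary}.

\section{The exact system and its MF counterparts}\label{model}

\subsection{The exact system}

Each of the $N$ units of population $i=1,2$ obeys
\begin{align*}
\epsilon\,dx&=\big[x-x^3/3-y+g(\bar x_i(t-\tau)-x)
 +g_{c,i}\arctan(\bar x_{i'}(t-\tau_{c,i})+b)\big]dt,\\
dy&=(x+b)\,dt+\sqrt{2D}\,dW .
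\end{align*}
Here $\bar x_i$ is the population average, $i'$ labels the other population, and the Wiener processes
are independent. We fix $\epsilon>0$, $b>1$ and $g>0$. No separation of time scales and no strong
coupling is assumed. Put
\[
z=(\xi,\eta)=(x+b,\;y+b-b^3/3),\qquad \gamma=b^2-1+g,\qquad \Phi(\xi)=\gamma\xi-b\xi^2+\xi^3/3 .
\]
As $N\to\infty$, a unit is described by
\begin{equation}
\epsilon\,d\xi=[-\Phi(\xi)-\eta+h(t)]\,dt,\qquad d\eta=\xi\,dt+\sqrt{2D}\,dW,\label{unit}
\end{equation}
where the input to population $i$ is
\begin{equation}
h_i(t)=g\,m_i(t-\tau)+g_{c,i}\arctan m_{i'}(t-\tau_{c,i}),\qquad m_i=\E\xi_i .\label{input}
\end{equation}
Since $\Phi'$ is bounded below, well-posedness and convergence of the finite network on bounded time
intervals follow by the standard coupling argument \cite{Sznitman,MSSZ}. We call
Eqs.~\eqref{unit}--\eqref{input} the exact system.

The positive constants $c,C$ may change from line to line. They do not depend on $D$, except in
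Theorem~\ref{thm1}, where $D$ is fixed. We write $f\asymp\tilde f$ for $c\tilde f\le f\le C\tilde f$.

\subsection{Cumulant closures}

Regard $K(\theta)=\log\E e^{\theta\cdot z}$ as a formal power series. Let $K_j$ be its part of degree
$j$, and let primes on $K$ denote $\partial/\partial\theta_1$. It\^o's formula gives
$\dot K=\mathcal H(K)+\theta_1h/\epsilon$, with
\begin{equation}
\mathcal H(K)=\frac{\theta_1}{\epsilon}\Big[-\Phi(K')+(b-K')K''-\tfrac13K'''-\partial_{\theta_2}K\Big]
+\theta_2K'+D\theta_2^2 .\label{H}
\end{equation}
Let $\Pi_k$ discard the terms of degree above $k$. The \emph{closure of order $k$} is the system
$\dot K=\Pi_k\mathcal H(K)+\theta_1h/\epsilon$ for a polynomial $K$ of degree at most $k$ without
constant term. It has $d_k$ variables. Its output is $m=\ell(K)$, where $\ell$ extracts the coefficient
of $\theta_1$.

Order one is the noiseless unit. Order two is the Gaussian closure
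\begin{equation}
\begin{gathered}
\epsilon\dot m=-\Phi(m)+(b-m)s_x-m_y+h,\qquad \dot m_y=m,\qquad \dot s_y=2(s_{xy}+D),\\
\tfrac\epsilon2\dot s_x=-(\Phi'(m)+s_x)s_x-s_{xy},\qquad
\epsilon\dot s_{xy}=-(\Phi'(m)+s_x)s_{xy}-s_y+\epsilon s_x .
\end{gathered}\label{gauss}
\end{equation}
The adiabatic model of Refs.~\cite{BRTV,FTVB} keeps the first two of these equations and takes for $s_x$
the positive root of $s_x(\Phi'(m)+s_x)=D$.

Let $\lambda_1,\lambda_2$ be the roots of $\epsilon\lambda^2+\gamma\lambda+1$, and fix $a>0$ with
$\re\lambda_{1,2}<-3a$. For a multi-index $\alpha$ put $|\alpha|=\alpha_1+\alpha_2$ and
$\lambda_\alpha=\alpha_1\lambda_1+\alpha_2\lambda_2$. The linear part $\mathcal L$ of $\mathcal H$ is
the sum of terms that lower the degree and of the degree-preserving operator
\[
\mathcal A=(\theta_2-\gamma\theta_1/\epsilon)\,\partial_{\theta_1}-(\theta_1/\epsilon)\,\partial_{\theta_2}.
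\]
In degree $j$ the eigenvalues of $\mathcal A$ are the $\lambda_\alpha$ with $|\alpha|=j$, so none is
zero. By the implicit function theorem, the closure with $h=0$ has an equilibrium $K^{(k)}=O(D)$ that is
analytic in $D$. The equation for the coefficient of $\theta_2$ shows that $m=0$ there. The linearization
$B(D)$ at this equilibrium satisfies $B(0)=\mathcal L$, and the susceptibility of the closure is
\begin{equation}
\chi^{(k)}(\lambda)=\epsilon^{-1}\,\ell\big((\lambda-B(D))^{-1}\theta_1\big).\label{chik}
\end{equation}

\subsection{General reduced models}

A \emph{model with $n$ equations} is a $C^1$ system
\begin{equation}
\dot w=F(w,h_1,h_2),\qquad (m_1,m_2)=G(w),\qquad w\in\mathbb R^n,\label{general}
\end{equation}
closed by Eq.~\eqref{input}, together with an equilibrium at which $m=h=0$. The functions $F,G$ may
depend in any way on $\epsilon,b,g,D$. The delays and the cross-population strengths enter only through
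Eq.~\eqref{input}. The variables $w$ need not be moments, and they may be shared by the populations. All
the closures above yield models of this kind.

With derivatives taken at the equilibrium, put
\[
T(\lambda)=G_w(\lambda-F_w)^{-1}F_h,\qquad
\Gamma(\lambda)=\begin{pmatrix}ge^{-\lambda\tau}&g_{c,1}e^{-\lambda\tau_{c,1}}\\
g_{c,2}e^{-\lambda\tau_{c,2}}&ge^{-\lambda\tau}\end{pmatrix}.
\]
Away from the eigenvalues of $F_w$, the characteristic roots of the model are the zeros of
$\tilde\Delta=\det(I-T\Gamma)$.

\section{Local bifurcation analysis of the exact system}\label{exact}

\subsection{Estimates uniform in the noise}

For $g<1$ the flow of a unit expands distances along the middle branch of the cubic nullcline. We need
to show that visits to that region are too rare to spoil contraction. Let
$q(z)=\xi^2+\min(\eta^2,|\eta|^{2/3})$. In Lemma~\ref{lyap}, a dot is the derivative along
Eq.~\eqref{unit} with $D=h=0$.

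\begin{lemma}\label{lyap}
There is a smooth function $V\asymp\min(|z|^2,|z|^{4/3})$ such that $\dot V\le-cq$,
$|\nabla V|^2\le Cq$ and $|\partial_\eta^2V|\le C(1+q)$.
\end{lemma}

\begin{proof}
On bounded sets we use the first integral of the even part of the Li\'enard system, as in
Ref.~\cite{LMP}. With $\vartheta=2b\eta/\epsilon$, put
\[
V_0=1-(1+\vartheta-2b^2\xi^2/\epsilon)e^{-\vartheta},\qquad\text{so that}\qquad
\dot V_0=-\frac{4b^2}{\epsilon^2}\Big(\gamma\xi^2+\frac{\xi^4}3\Big)e^{-\vartheta}.
\]
On any ball, $V_0\asymp|z|^2$ and $(\xi\eta)^{\displaystyle\cdot}\le-\eta^2/2\epsilon+C\xi^2$. For large
$A_0$, the function $V_1=A_0V_0+\xi\eta$ therefore satisfies $V_1\asymp|z|^2$ and
$\dot V_1\le-c|z|^2$ on that ball.

At infinity put $\psi=\eta(1+\eta^2)^{-1/3}$ and $U=1+\epsilon\xi^2+\eta^2+c_0\epsilon\xi\psi$. For small
$c_0$ we have $U\asymp1+|z|^2$, and Young's inequality gives
\[
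\dot U=-2\xi\Phi-c_0(\Phi+\eta)\psi+c_0\epsilon\xi^2\psi'\le C-c(\xi^4+|\eta|^{4/3}).
\]
For large $|z|$ the last bracket is at least $cq^2$, while $U^{1/3}\le Cq$. Hence $V_2=U^{2/3}$ has all
the required properties on $\{V_2\ge R\}$ for some $R>1$.

Let $\varphi$ be smooth and convex, zero below $R$ and of slope one above $R+1$. Let $\varphi_0\ge0$ be a
smooth cutoff equal to one on $\{V_2\le R+1\}$, and choose $V_1$ for a ball containing its support. Then
$V=\varphi_0V_1+A_1\varphi(V_2)$ has the stated properties for large $A_1$.
\end{proof}

Call a law \emph{admissible} if $\E\exp(A|z|^{4/3})\le A'$. The constant $A$ is fixed in the next proof,
and $A'$ is any sufficiently large constant. Let $J_{s,t}=\partial z_t/\partial z_s$.

\begin{lemma}\label{contract}
There are $\delta,D_0>0$ such that the following holds for $0<D\le D_0$.

(i) For $h=0$, Eq.~\eqref{unit} has a unique invariant law $\nu$. Its moments satisfy
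$\nu(|z|^j)\le C_jD^{j/2}$.

(ii) If $|h|\le\delta$ and the initial law is admissible, then every moment of $z_t$ is bounded in time,
and $\|J_{s,t}\|_{L^4}\le Ce^{-a(t-s)}$. A solution started from $\nu$ has an admissible law at all times.
\end{lemma}

\begin{proof}
Let $L$ be the generator and $\rho=D+\delta^2$. By Lemma~\ref{lyap} there are constants
$c_1,c_2,C_1,C_2$ such that, whenever $\Lambda\ge1$ and $\Lambda\rho\le c_1$,
\begin{equation}
Le^{\Lambda V}\le\Lambda e^{\Lambda V}(C_1\rho-c_2q)\le\Lambda C_1\rho\,(C_2-e^{\Lambda V}).\label{drift}
\end{equation}
The second inequality holds because $\Lambda V$ is bounded on the set where $c_2q\le2C_1\rho$. It follows
that $\E e^{\Lambda V(z_t)}\le\max(C_2,\E e^{\Lambda V(z_0)})$. Take $h=0$, $\rho=D$, $\Lambda=c_1/D$ and
average over time. This gives an invariant law with $\nu(e^{c_1V/D})\le C_2$, and hence the moment
bounds in (i).

The matrix of the variational equation differs from that at the origin by $O(|\xi|+\xi^2)$. In a norm
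adapted to the latter matrix we obtain
\[
\|J_{s,t}\|\le C\exp\Big(-2a(t-s)+C_3\int_s^t\xi^2\Big).
\]
Fix $\Lambda\ge1$ with $\Lambda c_2\ge4C_3$, and fix $A$ with $\Lambda V\le A|z|^{4/3}$. By
Eq.~\eqref{drift}, the process $\exp[\Lambda V(z_t)+\Lambda\int_s^t(c_2q-C_1\rho)]$ is a supermartingale.
Thus $\E\exp(4C_3\int_s^t\xi^2)\le Ce^{\Lambda C_1\rho(t-s)}$, and the bound on $J$ follows once
$\Lambda C_1\rho\le4a$. Equation~\eqref{drift} with a larger fixed $\Lambda$ gives the admissibility of
solutions started from $\nu$.

Finally, drive two solutions by the same noise and input, and interpolate linearly between their initial
values. Admissibility is preserved by convexity, so
\begin{equation}
\E|z_t-\tilde z_t|\le Ce^{-at}\|z_0-\tilde z_0\|_{L^2}.\label{forget}
\end{equation}
Only the constant $C$ depends on $A'$. The estimate therefore applies to any two starting points, which
proves uniqueness of $\nu$.
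\end{proof}

\subsection{The characteristic equation}

Since $d\E\eta_i/dt=m_i$, a stationary state has $m_i=h_i=0$. It is therefore unique, with both
populations distributed according to $\nu$. Define
\[
\kappa(t)=\epsilon^{-1}\E_\nu(J_{0,t})_{11},\qquad
\chi(\lambda)=\int_0^\infty e^{-\lambda t}\kappa(t)\,dt\quad(\re\lambda>-a),
\]
with $h=0$, and put
\begin{equation}
\Delta(\lambda)=\det(I-\chi\Gamma)
=(1-g\chi e^{-\lambda\tau})^2-g_{c,1}g_{c,2}\,\chi^2e^{-\lambda(\tau_{c,1}+\tau_{c,2})}.\label{char}
\end{equation}
The passage to a Volterra equation in the next proof follows the idea of Refs.~\cite{Cormier,CTV}.

\begin{theorem}\label{thm1}
Let $0<D\le D_0$, with arbitrary delays and cross-population strengths.

(a) If $\Delta$ has no zero with $\re\lambda\ge0$, the stationary state is exponentially stable. More
precisely, let the initial laws be admissible. Let $e_0$ bound their Wasserstein $W_2$ distances from
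$\nu$ and the initial histories of $|m_i|$. If $e_0$ is small, the laws at time $t$ are within
$Ce_0e^{-ct}$ of $\nu$ in $W_1$.

(b) If $\Delta$ has a zero with $\re\lambda>0$, a nonstationary solution tends to the stationary state as
$t\to-\infty$. The state is thus unstable.

(c) Let the delays and cross-population strengths depend smoothly on a parameter $s$. Suppose that at
$s=0$ a simple zero crosses the imaginary axis at $i\omega_0\ne0$ with nonzero speed, and that
$\Delta(ij\omega_0)\ne0$ for integers $j\ne\pm1$. Then there are nonconstant periodic solutions of
arbitrarily small amplitude, with $s\to0$ and frequency tending to $\omega_0$.
\end{theorem}

\begin{proof}
Write $\mathcal Ef(t)=\int_{-\infty}^te^{-a(t-s)}f(s)\,ds$. Start the unit from $\nu$ and apply an input
with $|h|\le\delta$. The first and second variations with respect to the input are
\[
\partial z_t=\frac1\epsilon\int^t J_{s,t}\binom10\,\partial h(s)\,ds,\qquad
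\partial\tilde\partial z_t=-\frac1\epsilon\int^t J_{s,t}\binom10\,
\Phi''(\xi_s)\,\partial\xi_s\,\tilde\partial\xi_s\,ds .
\]
By Lemma~\ref{contract}, $\|z_t^h-z_t^{\tilde h}\|_{L^4}\le C\mathcal E|h-\tilde h|(t)$. We may therefore
send the starting time to $-\infty$. H\"older's inequality with four factors shows that the mean is then
$\kappa*h+R[h]$, where $R[0]=0$ and
\[
|R[h]-R[\tilde h]|\le C\,\mathcal E\big\{\mathcal E(|h|+|\tilde h|)\cdot\mathcal E|h-\tilde h|\big\}.
\]
Small solutions with an infinite past are thus given by
\begin{equation}
m=\mathcal Km+\mathcal N[m],\label{loop}
\end{equation}
where $\mathcal K$ is the causal convolution with symbol $\chi\Gamma$ and $\mathcal N[0]=0$. Put
$\|m\|_\beta=\sup e^{-\beta t}|m(t)|$, the supremum being taken over any half-line $t\le t_0$. For
$\beta>-a$ and $\beta'\ge0$ we have
\begin{equation}
\|\mathcal N[m]-\mathcal N[\tilde m]\|_{\beta+\beta'}
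\le C(\|m\|_{\beta'}+\|\tilde m\|_{\beta'})\|m-\tilde m\|_\beta .\label{quad}
\end{equation}
The Paley-Wiener theorem \cite{GLS} states that an integrable causal matrix kernel has an integrable
resolvent if the determinant of $I$ minus its Laplace transform has no zero in $\re\lambda\ge0$. Hence
$(I-\mathcal K)^{-1}$ is bounded for $\|\cdot\|_\beta$ if $\Delta\ne0$ on $\re\lambda\ge\beta>-a$. Note
also that $\Delta\to1$ as $|\lambda|\to\infty$ in $\re\lambda\ge-a/2$, so $\Delta$ has finitely many
zeros there.

(a) Choose $\beta\in(-a/2,0)$ to the right of all zeros, and extend $m$ by zero to $t<0$. As long as
$|h_i|\le\delta$, the initial laws and histories add a term $O(e_0e^{-at})$ to Eq.~\eqref{loop}, by
Eq.~\eqref{forget} and the Lipschitz bound in $h$. Hence $\|m\|_\beta\le Ce_0+C\|m\|_\beta^2$.
Continuity in $t_0$ gives $\|m\|_\beta\le Ce_0$ for all time, so $|h_i|\le\delta$ persists. The same two
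bounds give the convergence of the laws.

(b) Take a zero $\lambda$ with the largest real part $\beta>0$, and a null vector $v$ of $I-\chi\Gamma$
at $\lambda$. Seek $m=\re(ve^{\lambda t})+f$ with $\|f\|_{3\beta/2}\le1$ on $t\le t_0<0$. By
Eq.~\eqref{quad}, the map $f\mapsto(I-\mathcal K)^{-1}\mathcal N[m]$ has size $O(e^{\beta t_0/2})$ and
Lipschitz constant $O(e^{\beta t_0})$. For very negative $t_0$ its fixed point gives the solution.

(c) Rescale the unknown period $2\pi/\omega$ to $2\pi$. On continuous periodic functions, $\mathcal K$ is
convolution with a kernel that depends continuously in $L^1$ on $(\omega,s)$. It is compact, so
$I-\mathcal K$ is invertible on the complement of the first harmonics. The map $\mathcal N$ is continuous
in $(m,\omega,s)$ by the estimates above. On the first harmonic, $I-\chi\Gamma$ has rank one at the
critical point. Prescribe a small real value $\varrho>0$ for the component along its kernel. By
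Eq.~\eqref{quad}, the contraction principle gives the other components as continuous functions of size
$O(\varrho)$. There remains one complex equation $\Delta(i\omega;s)=O(\varrho)$ with a continuous right
side. Transversality makes $(\omega,s)\mapsto\Delta(i\omega;s)$ a local diffeomorphism onto a
neighborhood of $0\in\mathbb C$, and Brouwer's theorem provides a solution.
\end{proof}

We call a parameter value at which a characteristic root equals $i\omega\neq0$ a \emph{Hopf point of
frequency $\omega$}, both for the exact system and for a model.

\section{Quantitative comparison of the exact and the approximate systems}\label{compare}

\subsection{Accuracy of the cumulant closures}

\begin{theorem}\label{thm2}
For every $k\ge1$ and all sufficiently small $D$, one has $|\chi-\chi^{(k)}|\le C_kD^k$ on the half-plane
$\re\lambda\ge-a/2$.
\end{theorem}

\begin{proof}
For a polynomial $f$ put
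\[
\mathcal R(f)=\epsilon^{-1}\int_0^\infty e^{-\lambda t}\,
\E_\nu\Big[\nabla f(z_t)\cdot J_{0,t}\binom10\Big]dt .
\]
The noise is additive, so It\^o's formula gives
$\mathcal R((\lambda-L)f)=\nu(\partial_\xi f)/\epsilon$. Also $\nu(Lf)=0$. The formal series
$K=\log\nu(e^{\theta\cdot z})$ and $Q=e^{-K}\mathcal R(e^{\theta\cdot z})$ consequently satisfy
\begin{equation}
\mathcal H(K)=0,\qquad \lambda Q=\mathcal H'(K)Q+\theta_1/\epsilon,\qquad \ell(Q)=\chi .\label{hier}
\end{equation}
Lemma~\ref{contract} and the Cauchy-Schwarz inequality give $K_j=O(D^{j/2})$ and
$Q_j=O(D^{(j-1)/2})$. These and all following bounds are uniform in $\lambda$. We now improve them to
\begin{equation}
K_j=O(D^{j-1}),\qquad Q_j=O(D^{j-1}).\label{scaling}
\end{equation}

For $j\ge3$, the first equation in \eqref{hier} expresses $\mathcal AK_j$ through terms linear in
$K_{j+1},K_{j+2}$ and through products of two or three factors $K_p$. In each product
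$\sum(p-1)\ge j-1$. Every $p$ is at least two, because $K'(0)=\nu(\xi)=0$.

Assume $K_j=O(D^{\min(j-1,n)})$ for all $j\ge2$, which is true for $n=1$. For $j\ge n+2$ every product is
$O(D^{n+1})$. Indeed, either all factors have $p-1\le n$ and the exponents add up to at least $j-1$, or
one factor is $O(D^n)$ and another is $O(D)$. For $j\ge2n+2$ we already know that $K_j=O(D^{n+1})$.
Descending induction on $j$ extends this to all $j\ge n+2$, which is the assumption with $n+1$ in place
of $n$.

The equation for $(\lambda-\mathcal A)Q_j$, $j\ge2$, has the same form. In each product one factor is a
$Q_p$ with $p\ge1$, and at least one is a $K_p$ with $p\ge2$. The operator
$(\lambda-\mathcal A)^{-1}$ is uniformly bounded in each degree. The same induction, starting from
$n=0$, completes the proof of Eq.~\eqref{scaling}.

The polynomial $\Pi_kK$ tends to zero with $D$. By Eq.~\eqref{scaling} it solves the equilibrium equation
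of the closure up to $O(D^k)$. As $\mathcal L$ is invertible in degrees up to $k$, we get
$\Pi_kK=K^{(k)}+O(D^k)$. Then $(\lambda-B(D))\Pi_kQ=\theta_1/\epsilon+O(D^k)$. The resolvent of $B(D)$ is
uniformly bounded on the half-plane, and applying $\ell$ gives the claim.
\end{proof}

To measure errors in a bifurcation diagram, take symmetrical couplings $g_{c,i}=g_c$, $\tau_{c,i}=\tau_c$,
and put $\zeta=g_ce^{-i\omega\tau_c}$. By Eq.~\eqref{char}, the exact Hopf points of frequency $\omega$
are given by
\begin{equation}
\zeta=\pm Y,\qquad Y=1/\chi(i\omega)-ge^{-i\omega\tau}.\label{curves}
\end{equation}
The signs correspond to the in-phase and antiphase modes. As $\omega$ varies, these points trace the Hopf
curves in the $(g_c,\tau_c)$ plane.

Fix a compact interval $\Omega\subset(0,\infty)$ of positive length. By Theorem~\ref{thm2},
$1/\chi=\epsilon\lambda+\gamma+1/\lambda+O(D)$ on $i\Omega$. In particular $Y$ is bounded and
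$\re Y\ge b^2-1-O(D)>0$. The \emph{Hopf error} of a model is the infimum of the numbers $e$ with the
following property. For every $\omega\in\Omega$, every $\tau\ge0$ and either sign, the model has a Hopf
point of frequency $\omega$ with $|\zeta\mp Y|\le e$. Up to constants, a small Hopf error is the
displacement in $(g_c,\tau_c)$ at equal frequency.

Suppose that a model has $T=\operatorname{diag}(\chi_1,\chi_2)$ and that, on $\re\lambda\ge-a/2$,
\begin{equation}
\chi_1+\chi_2=2\chi+O(D^k),\qquad \chi_1\chi_2=\chi^2+O(D^k).\label{sumprod}
\end{equation}
Since $\tilde\Delta=1-ge^{-\lambda\tau}(\chi_1+\chi_2)+\chi_1\chi_2\det\Gamma$, we obtain
\begin{equation}
\tilde\Delta=\Delta+O(D^k)\qquad\text{on }\re\lambda\ge-a/2 .\label{close}
\end{equation}
This holds uniformly for bounded couplings and delays, symmetrical or not. By Rouch\'e's theorem, the
model gives every characteristic root in $\re\lambda>-a/2$ that is simple at $D=0$ with error $O(D^k)$.
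Its Hopf points satisfy $\zeta^2=Y^2+O(D^k)$, so its Hopf error is $O(D^k)$. In particular, two copies of
the closure of order $k$ have this accuracy.

\subsection{Four and seven equations}

The equilibrium of Eq.~\eqref{gauss} has $s_{xy}=-D$ and $s_x=D/\gamma+O(D^2)$. Up to $O(D^2)$,
perturbations proportional to $e^{\lambda t}$ obey
\[
(\tfrac12\epsilon\lambda+\gamma)\,\delta s_x+\delta s_{xy}=\frac{2bD}{\gamma}\,\delta m,\qquad
(\epsilon\lambda+\gamma+2/\lambda)\,\delta s_{xy}-\epsilon\,\delta s_x=-2bD\,\delta m .
\]
We solve for $\delta s_x$ and insert the result in
$(\epsilon\lambda+\gamma+1/\lambda+s_x)\delta m-b\,\delta s_x=\delta h$. Theorem~\ref{thm2} then gives,
on $i\Omega$,
\begin{equation}
\frac1\chi=\epsilon\lambda+\gamma+\frac1\lambda+\frac D\gamma\big[1-4b^2\Theta(\lambda)\big]+O(D^2),
\qquad
\Theta=\frac{\epsilon\lambda^2+2\gamma\lambda+2}{(\epsilon\lambda+\gamma)(\epsilon\lambda^2+2\gamma\lambda+4)} .
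\label{first}
\end{equation}
The adiabatic model yields the same expression with $\Theta(\lambda)$ replaced by $\Theta(0)=1/(2\gamma)$.
Since $\Theta$ is not constant, its Hopf error has exact order $D$. This is the order one obtains by
ignoring the noise altogether.

For example, without delays the in-phase Hopf point has $\omega=\epsilon^{-1/2}+O(D)$ and
\begin{equation}
g_c=b^2-1+D\left[\frac1\gamma-\frac{4b^2(4\gamma^2+7\epsilon)}{(\gamma^2+\epsilon)(4\gamma^2+9\epsilon)}\right]+O(D^2).
\end{equation}
The adiabatic model has $1/\gamma-2b^2/\gamma^2$ in place of the bracket. For $\gamma^2\gg\epsilon$ it
thus gives half of the destabilizing term. For small $\gamma$ at fixed $\epsilon$ it predicts the wrong
sign of the noise-induced shift.

A better model needs only three more equations. \emph{Describe the first population by
Eq.~\eqref{gauss} with $D$ replaced by $2D$, and the second by a noiseless unit.} The closure of order
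two is analytic in $D$ and reduces to the noiseless susceptibility $\chi^{(1)}$ at $D=0$. By
Theorem~\ref{thm2}, $\chi=\chi^{(1)}+D\chi_*+O(D^2)$ for a bounded function $\chi_*$. The model has
$\chi_1=\chi^{(1)}+2D\chi_*+O(D^2)$ and $\chi_2=\chi^{(1)}$, so Eq.~\eqref{sumprod} holds with $k=2$.
These seven equations have Hopf error $O(D^2)$ for all $\epsilon,b,g$.

\subsection{Poles and residues of the susceptibility}

Suppose that the $d_k$ numbers $\lambda_\alpha$, $1\le|\alpha|\le k$, are distinct. Then for small $D$
\begin{equation}
\chi^{(k)}(\lambda)=\sum_{1\le|\alpha|\le k}\frac{r_\alpha}{\lambda-\lambda_\alpha(D)},\qquad
\lambda_\alpha(D)=\lambda_\alpha+O(D).\label{modes}
\end{equation}
We need the exact order of each residue. Put $\mu_\alpha=-\lambda_\alpha$, $\mu_{1,2}=-\lambda_{1,2}$ and
$M=\mu_1\sigma_1\partial_{\sigma_1}+\mu_2\sigma_2\partial_{\sigma_2}$, so that
$M\sigma^\alpha=\mu_\alpha\sigma^\alpha$. Define formal series $x,\xi,u$ in $(\sigma_1,\sigma_2)$, without
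constant terms, by
\begin{gather}
\epsilon M^2x-\Phi'(x)Mx+x=0,\label{relax}\\
\epsilon M^2\xi+\Phi'(\xi)M\xi+\xi=2u,\qquad \epsilon M^2u-\Phi'(\xi)Mu+u=0,\label{escape}
\end{gather}
where $x$ and $\xi$ both start with $\sigma_1+\sigma_2$. Then $u$ starts with
$\gamma(\mu_1\sigma_1+\mu_2\sigma_2)$. The coefficients $x_\alpha,\xi_\alpha,u_\alpha$ with
$2\le|\alpha|\le k$ follow recursively, on dividing by
$\epsilon(\mu_\alpha\mp\mu_1)(\mu_\alpha\mp\mu_2)\ne0$. Equation~\eqref{relax} describes the
deterministic relaxation, and Eq.~\eqref{escape} the optimal fluctuation paths of large deviation theory
\cite{FW}. We use both only as algebraic recursions.

\begin{lemma}\label{residue}
One has $r_\alpha=D^{|\alpha|-1}(c_\alpha x_\alpha u_\alpha+O(D))$ with $c_\alpha\ne0$.
\end{lemma}

\begin{proof}
Put $S(p)=DK(p/D)$, so that $K=\mathcal DS$, where $\mathcal D$ multiplies degree $j$ by $D^{j-1}$. In
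these variables Eq.~\eqref{H} is polynomial in $D$. At $D=0$ it becomes $H(\nabla S,p)$, with
\[
H(z,p)=-p_1[\Phi(\xi)+\eta]/\epsilon+p_2\xi+p_2^2 .
\]
The proof of Theorem~\ref{thm2} shows that $K^{(k)}_j=O(D^{j-1})$. Hence $\mathcal D^{-1}K^{(k)}$ is
analytic at $D=0$. Its value there is the truncation of the formal solution $S=O(|p|^2)$ of
$H(\nabla S,p)=0$, which is determined degree by degree since $\mathcal A$ is invertible. Consequently
$\hat B(D)=\mathcal D^{-1}B(D)\mathcal D$ is analytic, and
\[
\hat B(0)=\Pi_k\,v\cdot\nabla_p,\qquad v(p)=H_z(\nabla S(p),p).
\]
Both $B(0)$ and $\hat B(0)$ are triangular with respect to the degree, with diagonal part $\mathcal A$.
Their eigenvalues are simple, so the spectral projections $P$ and $\hat P=\mathcal D^{-1}P\mathcal D$
belonging to $\lambda_\alpha(D)$ are analytic at $D=0$.

Take a basis of homogeneous eigenvectors of $\mathcal A$. Let $f$ be the one with eigenvalue
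$\lambda_\alpha$, and $f^*$ the corresponding coordinate. Since $P$ has rank one,
\[
\epsilon r_\alpha=\ell(P\theta_1)=\frac{\ell(Pf)\,f^*(P\theta_1)}{f^*(Pf)}
=D^{|\alpha|-1}\,\frac{\ell(Pf)\,f^*(\hat Pp_1)}{f^*(Pf)} .
\]
At $D=0$ the denominator equals one by triangularity. In particular $Pf$ is a nonzero right eigenvector
of $\mathcal L$, and likewise $f^*\hat P$ is a nonzero left eigenvector of $\hat B(0)$. It remains to
identify them. All series in $\sigma$ are taken modulo degree $k+1$.

Let $z(\sigma)=(x,\epsilon Mx-\Phi(x))$. By Eq.~\eqref{relax}, $-Mz$ equals the noiseless vector field at
$z$. Therefore $\mathcal Le^{\theta\cdot z(\sigma)}=-Me^{\theta\cdot z(\sigma)}$. The coefficient of
$\sigma^\alpha$ in $e^{\theta\cdot z(\sigma)}$ is thus an eigenvector of $\mathcal L$ for
$\lambda_\alpha$. It is nonzero, because its part of highest degree is a product of nonzero linear forms.
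The value of $\ell$ on it is $x_\alpha$.

Next let $p(\sigma)$ solve $-Mp=v(p)$ with an invertible linear part. This is possible because the
$\lambda_\alpha$ are distinct. The functional that sends a polynomial $Q$ to the coefficient of
$\sigma^\alpha$ in $Q(p(\sigma))$ is a nonzero left eigenvector of $\hat B(0)$ for $\lambda_\alpha$. Put
$z=\nabla S(p(\sigma))$. Differentiating $H(\nabla S,p)=0$ gives $Mz=H_p$, in addition to $Mp=-H_z$.
With $u=-p_2$, these equations yield $p_1=-\epsilon Mu$ and Eq.~\eqref{escape}. The linear coefficients
of $u$, and hence of $\xi$, are nonzero, so the normalization is reached by rescaling $\sigma$. The value
of the functional on $p_1$ is $-\epsilon\mu_\alpha u_\alpha$.
\end{proof}

\begin{lemma}\label{generic}
For $(\epsilon,b,g)$ outside a set of Lebesgue measure zero, all $\lambda_\alpha$ are distinct and all
$x_\alpha u_\alpha$ are nonzero. For $|\alpha|\le2$ this holds whenever
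$\gamma^2/\epsilon\notin\{2,4,9/2\}$.
\end{lemma}

\begin{proof}
A coincidence of two $\lambda_\alpha$ makes $\mu_1/\mu_2$ rational. This happens for countably many
values of $\gamma^2/\epsilon=(\mu_1+\mu_2)^2/\mu_1\mu_2$, and for $|\alpha|\le2$ only at $4$ and $9/2$.
In degree two the recursions show that $x_\alpha$, $u_{20}$ and $u_{02}$ are nonzero. The coefficient
$u_{11}$ is a nonzero multiple of $\mu_1^2+\mu_2^2=(\gamma^2-2\epsilon)/\epsilon^2$. This proves the
second assertion.

In general, $x_\alpha$ and $u_\alpha$ are polynomials in $b$ whose coefficients are rational in
$\mu_1,\mu_2$. It suffices to show that they do not vanish identically. Indeed, multiplying such a
function by its image under $\mu_1\leftrightarrow\mu_2$ then gives a nonzero rational function of
$(\epsilon,\gamma,b)$, whose zero set is null.

We examine the coefficient of $b^{|\alpha|-1}$, which is found by dropping the cubic term of $\Phi$.
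Rescaling $\sigma_1,\sigma_2$ multiplies it by a nonzero factor, so we may choose the linear terms
freely. With $X=-2bx/\epsilon$, Eq.~\eqref{relax} becomes $(M-\mu_1)(M-\mu_2)X=X\,MX$. For
$\mu_1=\mu_2=1$ and positive linear terms, all its coefficients are positive. This settles $x_\alpha$.

With $X=-2b\xi/\epsilon$ and $U=-2bu/\epsilon^2$, Eq.~\eqref{escape} becomes
\begin{equation}
(M+\mu_1)(M+\mu_2)X+X\,MX=2U,\qquad (M-\mu_1)(M-\mu_2)U=X\,MU .\label{XU}
\end{equation}
Take $\mu_2=1$, $\mu_1=\mu\to0$, $X_{10}=\mu$ and $X_{01}=1$. Then $U_{10}=\mu^2(1+\mu)$ and
$U_{01}=1+\mu$. We follow the coefficients with index $(i,j)$, on which $M$ acts as $\mu i+j$.

For $j=0$, induction on $i$ gives $X_{i0}=O(\mu^i)$ and $U_{i0}=O(\mu^{i+1})$. For $j=1$ and $i\ge1$,
Eq.~\eqref{XU} reads
\[
\mu i\,(1+O(\mu))\,U_{i1}=\mu U_{i-1,1}+O(\mu^2),\qquad (2+O(\mu))X_{i1}=2U_{i1}+O(\mu).
\]
So $X_{i1}$ and $U_{i1}$ both tend to $1/i!$. For $j\ge2$ the divisors tend to $j(j\pm1)\ne0$, and the
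terms containing a factor with $j=0$ disappear in the limit. It follows that $(X,U)$ tends coefficientwise
to $(\bar X,\bar U)(\sigma_2e^{\sigma_1})$. Here $\bar X,\bar U$ are series in one variable $\sigma$ that
start with $\sigma$ and satisfy
\[
M(M+1)\bar X+\bar X\,M\bar X=2\bar U,\qquad M(M-1)\bar U=\bar X\,M\bar U,\qquad M=\sigma\partial_\sigma .
\]
Thus $U_{ij}\to\bar U_j\,j^i/i!$ for $j\ge1$.

Now make the Cole-Hopf substitution $\bar X=2M\phi/\phi$ with $\phi(0)=1$, and write $\bar U=M\psi$ with
$\psi(0)=0$. Each of the two equations can be integrated once, giving
\[
M(M+1)\phi=\psi\phi,\qquad M^2\psi=\sigma\phi^2 .
\]
By induction, all coefficients of positive degree in $\phi$ and $\psi$ are positive. Hence $\bar U_j>0$,
and $u_{ij}$ does not vanish identically for $j\ge1$. The case $j=0$ follows by exchanging $\mu_1$ and
$\mu_2$.
\end{proof}

\subsection{The minimal number of equations}

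\begin{theorem}\label{main}
Let $(\epsilon,b,g)$ lie outside the null set of Lemma~\ref{generic}. For every $k\ge1$ and every
frequency interval $\Omega$ there are $c,C>0$ such that the following holds for all small $D$.

(a) There is a model with $n_k=d_k+d_{\lceil k/2\rceil}$ equations that satisfies Eq.~\eqref{close} and
has Hopf error at most $CD^k$.

(b) Every model with fewer than $n_k$ equations has Hopf error at least $cD^{k-1}$.

(c) The same lower bound holds for every model with fewer than $2d_k$ equations that consists of two
copies of a single-population model.

In particular, for $n_k\le n<n_{k+1}$ the least Hopf error attainable with at most $n$ equations has
exact order $D^k$. For $k=2$ the assertions hold whenever $\gamma^2/\epsilon\notin\{2,4,9/2\}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{residue} and \ref{generic}, $|r_\alpha|\asymp D^{|\alpha|-1}$. Put $l=\lceil k/2\rceil$.

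(a) Let $\Sigma$ be the sum of the terms with $|\alpha|>l$ in Eq.~\eqref{modes}. Then $\Sigma=O(D^l)$ on
the half-plane. Put $\chi_1=\chi^{(k)}+\Sigma$ and $\chi_2=\chi^{(k)}-\Sigma$. These are real rational
functions, vanishing at infinity, with $d_k$ and $d_l$ simple poles. They are therefore the transfer
functions of real linear systems of those dimensions. Their sum is $2\chi^{(k)}$ and their product is
$(\chi^{(k)})^2-\Sigma^2$. Since $2l\ge k$, Theorem~\ref{thm2} gives Eq.~\eqref{sumprod}.

(b) Suppose that along a sequence $D\to0$ there are models with $n<n_k$ equations and Hopf error less
than $e=o(D^{k-1})$. We first recover the trace and determinant of $T$ from the Hopf points. Take
$\omega\in\Omega$ such that $i\omega$ is not an eigenvalue of $F_w$. Choose two delays $\tau$ for which
$E=ge^{-i\omega\tau}$ equals $g$ and $-g$. The Hopf condition of the model is
\[
1-E\tr T-\zeta\,(T_{12}+T_{21})+(E^2-\zeta^2)\det T=0 .
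\]
For each $E$ it has two distinct roots $\zeta=\pm Y+O(e)$. If $\det T$ were zero, this polynomial in
$\zeta$ would vanish identically, giving $E\tr T=1$ for both signs of $E$. So $\det T\ne0$, and the
product of the roots gives
\[
\frac{1-E\tr T}{\det T}=\frac1{\chi^2}-\frac{2E}{\chi}+O(e).
\]
Using both signs, we find $\tr T=2\chi+O(e)$ and $\det T=\chi^2+O(e)$. By Theorem~\ref{thm2}, the
rational functions
\[
f_1=\tr T-2\chi^{(k)},\qquad f_2=\det T-(\chi^{(k)})^2
\]
are $o(D^{k-1})$ uniformly on $i\Omega$, apart from finitely many points.

We next carry this bound to the vicinity of the poles. Let $\pi(\lambda)$ be $\det(\lambda-F_w)$, scaled
so that its coefficient vector has norm one. Both $\pi\tr T$ and $\pi\det T$ are polynomials of degree at
most $n$. For the determinant, this follows from the Schur complement identity
\[
\det(\lambda-F_w)\det T=\det\begin{pmatrix}\lambda-F_w&F_h\\-G_w&0\end{pmatrix}.
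\]
Hence the two functions $f_j\,\pi\prod_\alpha(\lambda-\lambda_\alpha(D))^2$ are polynomials of bounded
degree that are $o(D^{k-1})$ on $i\Omega$. Their coefficients are then $o(D^{k-1})$ as well. Along a
subsequence, $\pi$ converges to a nonzero polynomial $\pi_0$. Choose disjoint closed discs centered at
the $\lambda_\alpha$, with no zero of $\pi_0$ except possibly at their centers. On the boundary circles
we have $f_1,f_2=o(D^{k-1})$. For small $D$, the number $N_\alpha$ of zeros of $\pi$ in each disc is
constant, and $\sum N_\alpha\le n$.

If $N_\alpha=0$, integrating $f_1$ around the circle gives $r_\alpha=o(D^{k-1})$. This is impossible for
$|\alpha|\le k$.

If $N_\alpha=1$, let $\tilde\lambda$ be the zero. Then $(\lambda-\tilde\lambda)\tr T$ and
$(\lambda-\tilde\lambda)\det T$ are holomorphic in the disc. Integrating $(\lambda-\tilde\lambda)f_1$ and
$(\lambda-\tilde\lambda)f_2$ gives
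\[
r_\alpha(\lambda_\alpha(D)-\tilde\lambda)=o(D^{k-1}),\qquad
r_\alpha^2+2r_\alpha(\lambda_\alpha(D)-\tilde\lambda)
\sum_{\beta\ne\alpha}\frac{r_\beta}{\lambda_\alpha(D)-\lambda_\beta(D)}=o(D^{k-1}).
\]
The sum is bounded, so $r_\alpha^2=o(D^{k-1})$. This requires $2(|\alpha|-1)>k-1$, that is, $|\alpha|>l$.

We conclude that $N_\alpha\ge1$ for $|\alpha|\le k$ and $N_\alpha\ge2$ for $|\alpha|\le l$. Thus
$n\ge d_k+d_l$, a contradiction.

(c) Here $F_w$ consists of two equal blocks, so every $N_\alpha$ is even. The argument above gives
$N_\alpha\ge1$, and hence $n\ge2d_k$.
\end{proof}

\section{Summary and discussion}\label{summary}

The agreement observed numerically in Ref.~\cite{FTVB} can be made exact in the following sense. At weak
noise, the stability and the Hopf bifurcations of the two infinite populations are governed by
Eq.~\eqref{char}. For almost all intrinsic parameters, the number of equations needed to approximate its
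Hopf curves is as follows.
\begin{center}
\begin{tabular}{l|ccccc}
Hopf error&$D$&$D^2$&$D^3$&$D^4$&$D^5$\\ \hline
Two copies of one model (attained by cumulants)&4&10&18&28&40\\
Unrestricted minimum&4&7&14&19&29
\end{tabular}
\end{center}
The main parameter set of Ref.~\cite{FTVB}, namely $\epsilon=0.01$, $b=1.05$, $g=0.1$, has
$\gamma^2/\epsilon\approx4.10$ and is not exceptional for $k=2$. For these values, no choice of four, five
or six equations captures the first-order effect of noise on the Hopf curves. The seven-equation model
does.

Several limitations should be kept in view. The limit $N\to\infty$ is taken first, and the results are
asymptotic in $D$. We have not estimated the admissible range of $D$, and do not claim that it includes
the noise level simulated in Ref.~\cite{FTVB}. The lower bound uses $g>0$ and asks one model to serve for
all intra-population delays. It does not cover models with additional memory, as the exact two-component
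equation~\eqref{loop} shows. The minimal models are designed for thresholds and frequencies. They need
not give the relative amplitudes of the two populations to the same order, and for $k\ge3$ our
construction describes each population linearly. The stability of the bifurcating oscillations and the
global fold-cycle bifurcations reported in Ref.~\cite{FTVB} are not treated here.

\begin{thebibliography}{99}
\bibitem{TP} S. Tanabe and K. Pakdaman, Phys. Rev. E \textbf{63}, 031911 (2001).
\bibitem{ZSSN} M. A. Zaks, X. Sailer, L. Schimansky-Geier, and A. B. Neiman, Chaos \textbf{15}, 026117
(2005).
\bibitem{BRTV} N. Buri\'c, D. Rankovi\'c, K. Todorovi\'c, and N. Vasovi\'c, \emph{Mean field
approximation for noisy delay coupled excitable neurons}, arXiv:1003.5187.
\bibitem{FTVB} I. Franovi\'c, K. Todorovi\'c, N. Vasovi\'c, and N. Buri\'c, \emph{Mean field
approximation of two coupled populations of excitable units}, arXiv:1209.0073.
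\bibitem{FTVB2} I. Franovi\'c, K. Todorovi\'c, N. Vasovi\'c, and N. Buri\'c, \emph{Persistence and
failure of mean-field approximations adapted to a class of systems of delay-coupled excitable units},
arXiv:1403.0458.
\bibitem{Grima} R. Grima, J. Chem. Phys. \textbf{136}, 154105 (2012).
\bibitem{ZPLA} N. Zagli, G. A. Pavliotis, V. Lucarini, and A. Alecio, \emph{Dimension reduction of noisy
interacting systems}, arXiv:2207.07904.
\bibitem{MQT} S. Mischler, C. Qui\~ninao, and J. Touboul, Commun. Math. Phys. \textbf{342}, 1001 (2016).
\bibitem{LP} E. Lu\c{c}on and C. Poquet, \emph{Periodicity induced by noise and interaction in the
kinetic mean-field FitzHugh-Nagumo model}, arXiv:1811.00305.
\bibitem{Cormier} Q. Cormier, \emph{On the stability of the invariant probability measures of
McKean-Vlasov equations}, arXiv:2201.11612.
\bibitem{CTV} Q. Cormier, E. Tanr\'e, and R. Veltz, \emph{Hopf bifurcation in a mean-field model of
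spiking neurons}, Electron. J. Probab. \textbf{26} (2021).
\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Mathematics
\textbf{1464} (Springer, 1991).
\bibitem{MSSZ} S. Mehri, M. Scheutzow, W. Stannat, and B. Z. Zangeneh, \emph{Propagation of chaos for
stochastic spatially structured neuronal networks with delay driven by jump diffusions},
arXiv:1805.01654.
\bibitem{LMP} A. Lins, W. de Melo, and C. C. Pugh, \emph{On Li\'enard's equation}, Lecture Notes in
Mathematics \textbf{597} (Springer, 1977).
\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional
Equations} (Cambridge University Press, 1990), Chap. 2, Theorem 4.1.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}
(Springer, 1984).
\end{thebibliography}

\end{document}
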